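\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\oM}{\overline M}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\operatorname{SL}}

\title{From Line Arrangements to the Classes and\\ Coincidences of Hypertree Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castravet and Tevelev attached an extremal effective divisor on $\oM_{0,n}$ to every irreducible hypertree. They computed its class in part, and they determined when two hypertrees give the same divisor under a genericity hypothesis. We solve both problems for all irreducible hypertrees. Each coefficient of the class is a maximum over chains of partitions of the hyperedges. The equation of the divisor is the only invariant of its degree that vanishes whenever the points of a hyperedge collide. Together these facts give a necessary and sufficient combinatorial condition for two hypertree divisors to be equal, which can be tested in polynomial time. If every point lies on exactly two hyperedges, we show that all coincidences come from $2$-sums and planar duality.
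\end{abstract}

\tableofcontents

\section{Introduction}

For $n\geq 6$, the effective cone of the moduli space $\oM_{0,n}$ of stable rational curves is not generated by boundary divisors. Castravet and Tevelev \cite{CT} constructed a large family of further extremal divisors from hypergraphs that they called hypertrees. The equations of these divisors later appeared in physics, where their squares are the numerators of non-planar MHV on-shell forms \cite{ABCPT,Tev,LPST}. In this article we compute the class of every hypertree divisor, and we use the answer to decide when two of them coincide. We work over $\C$.

\medskip

Let $N=\{1,\ldots,n\}$, and let $\Gamma=\{\Gamma_1,\ldots,\Gamma_d\}$ be a collection of subsets of $N$, called \emph{hyperedges}. We assume that each hyperedge has at least three points and that each point lies on at least two hyperedges. For a nonempty $B\subseteq[d]=\{1,\ldots,d\}$ put
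\[
\Gamma_B=\bigcup_{j\in B}\Gamma_j,\qquad
\sigma(B)=\bigl(|\Gamma_B|-2\bigr)-\sum_{j\in B}\bigl(|\Gamma_j|-2\bigr).
\]
Then $\Gamma$ is an \emph{irreducible hypertree} if $\sigma([d])=0$ and $\sigma(B)\geq1$ whenever $1<|B|<d$. A \emph{planar realization} of $\Gamma$ consists of distinct points $p_1,\ldots,p_n\in\PP^2$ such that three or more of them are collinear exactly when their labels lie in one hyperedge. The \emph{hypertree divisor} $D_\Gamma\subset\oM_{0,n}$ is the closure of the locus in $M_{0,n}$ obtained by projecting planar realizations from points of $\PP^2$.

\medskip

Our first result concerns the class of $D_\Gamma$. Let $\pi:\oM_{0,n+1}\to\oM_{0,n}$ be the forgetful map. The pullback $\pi^*$ is injective on Picard groups, and $\operatorname{Pic}\oM_{0,n+1}$ has the Kapranov basis, which consists of a class $H$ and the boundary classes $E_J$ for $J\subset N$ with $3\leq|J|\leq n-1$. The class of $\pi^*D_\Gamma$ is partially computed in \cite[Section 4]{CT}. Opie \cite{Opi} obtained the classes for $n\leq10$ by computer from the defining equations.

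For $J\subseteq N$, a nonempty $B\subseteq[d]$, and a partition $\cP$ of $[d]$, define
\[
\varepsilon_J(B)=\sum_{j\in B}\bigl(|\Gamma_j\cap J|-1\bigr)-\bigl(|\Gamma_B\cap J|-1\bigr),
\qquad
\varepsilon_J(\cP)=\sum_{B\in\cP}\varepsilon_J(B).
\]
A \emph{chain} is a sequence $\cP_1,\cP_2,\ldots$ of partitions of $[d]$, each refining or equal to the previous one, which is eventually the partition into singletons. Singletons have $\varepsilon_J=0$, so the sum below is finite.

\begin{theorem}[The class of a hypertree divisor]\label{thm:class}
Let $\Gamma$ be an irreducible hypertree with $d$ hyperedges. Then $\pi^*D_\Gamma\sim(d-1)H-\sum_J m_JE_J$, where
\begin{equation}\label{eq:class}
m_J=\max_{\text{chains}}\ \Bigl(\varepsilon_J(\cP_1)+\varepsilon_{N\setminus J}(\cP_2)+\varepsilon_J(\cP_3)+\varepsilon_{N\setminus J}(\cP_4)+\cdots\Bigr).
\end{equation}
\end{theorem}

Our second result concerns the fibers of the map $\Gamma\mapsto D_\Gamma$. Castravet and Tevelev raised the question of when different hypertrees give the same divisor. For the hypertrees that they call generic, they proved that this happens exactly for the black and the white triangles of a bicolored triangulation of the sphere \cite[Theorem 7.7, Corollary 8.4]{CT}. They also showed that genericity cannot be dropped, since many hypertrees share the divisor of a bipyramid. More recently, Lisitsyn, Oktem, Sherman-Bennett and Trnka \cite{LOST} showed that sphere moves account for all equalities between MHV on-shell forms. Equality of forms is a stronger condition than equality of divisors, because it also involves the denominators.

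Call $J\subseteq N$ \emph{degenerate for $\Gamma$} if there are pairwise disjoint nonempty sets $B_1,\ldots,B_r\subseteq[d]$, with $r\geq1$ and union $C$, such that
\begin{equation}\label{eq:degenerate}
\sum_{s=1}^r\bigl(|\Gamma_{B_s}\cap J|-1-\sigma(B_s)\bigr)\ \geq\ |\Gamma_C\cap J|.
\end{equation}

\begin{theorem}[Coincidences]\label{thm:coincide}
Let $\Gamma$ and $\Gamma'$ be irreducible hypertrees on $N$. The following are equivalent:
\begin{enumerate}
\item[(i)] $D_\Gamma=D_{\Gamma'}$.
\item[(ii)] $D_\Gamma$ and $D_{\Gamma'}$ are linearly equivalent.
\item[(iii)] $\Gamma$ and $\Gamma'$ have the same number of hyperedges, and every hyperedge of $\Gamma'$ is degenerate for $\Gamma$.
\end{enumerate}
These conditions can be tested in deterministic polynomial time.
\end{theorem}

The condition is especially simple for hypertrees of triples. A \emph{bridge} of a triple $J\subset N$ is a set $B\subseteq[d]$ such that either $B=\{j\}$ and $|\Gamma_j\cap J|=2$, or $\sigma(B)=1$ and $J\subseteq\Gamma_B$.

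\begin{corollary}\label{cor:triples}
Two irreducible hypertrees of triples $\Gamma,\Gamma'$ on $N$ have the same divisor if and only if every triple of $\Gamma'$ that is not in $\Gamma$ has three pairwise disjoint bridges in $\Gamma$.
\end{corollary}

For a white triangle on a sphere, the bridges are its three black neighbors. Example \ref{ex:euler} gives $k!^2(k-1)!$ hypertrees of triples on $3k+3$ points, for each $k\geq2$, which have the same divisor although none of them is spherical.

\medskip

Finally, call $\Gamma$ \emph{nodal} if every point lies on exactly two hyperedges. Such a hypertree is the collection of vertex stars of a graph $G$ with vertex set $[d]$ and edge set $N$. Here $\sigma(B)$ is $2|B|-2$ minus the number of edges spanned by $B$. So $\Gamma$ is irreducible exactly when $G$ is a \emph{rigidity circuit}: it has $2d-2$ edges, and any $k$ vertices with $2\leq k<d$ span at most $2k-3$ edges. We then write $D_G$ for the divisor. Its equation is Martin's tree polynomial of $G$, the relation among the slopes of the edges in a drawing of $G$ \cite{Mar}. In this case we can list the coincidences explicitly.

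\begin{theorem}[Nodal hypertrees]\label{thm:nodal}
Let $G$ and $G'$ be rigidity circuits with edge set $N$. Then $D_G=D_{G'}$ if and only if $G'$ is obtained as follows. Write $G$ as an iterated $2$-sum of $3$-connected rigidity circuits, replace some of the planar summands by their duals, and form the $2$-sums again along the same edges. In particular, if $G$ is $3$-connected, then $G'$ is $G$ or its planar dual.
\end{theorem}

\begin{remark}
For hypertrees that are not nodal, Theorem \ref{thm:coincide} describes the fiber through $\Gamma$ as the set of irreducible hypertrees formed by $d$ degenerate sets. We do not give a list of moves that connects such a fiber.
\end{remark}

\noindent\textbf{Structure of the paper.}
Section \ref{sec:prelim} introduces the determinantal equation of $D_\Gamma$ and states what we use from \cite{CT}. In Section \ref{sec:class} we compute the multiplicities of this equation along diagonals, using line arrangements over a valued field, and prove Theorem \ref{thm:class}. Section \ref{sec:coincide} characterizes the equation by its vanishing and deduces the remaining results.

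\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is an irreducible hypertree on $N$ with $d$ hyperedges. We write $\one$ for the all-ones vector.

\subsection*{Counting in Hypertrees}

For $i\in N$ let $\Sigma_i=\{j\in[d]\mid i\in\Gamma_j\}$, and call $v_i=|\Sigma_i|$ the \emph{valence} of $i$. For a partition $\cP$ of $[d]$, let $v_i(\cP)$ be the number of blocks that meet $\Sigma_i$. From $\sum_iv_i(\cP)=\sum_{B\in\cP}|\Gamma_B|$ and $\sigma([d])=0$ we get
\begin{equation}\label{eq:count}
\sum_{i\in N}\bigl(v_i(\cP)-1\bigr)=2|\cP|-2+\sum_{B\in\cP}\sigma(B).
\end{equation}
In particular $\sum_i(v_i-1)=2d-2$. As $d\leq n-2$, some point has valence two.

We have $d\geq3$, since $d=2$ would force $\Gamma_1=\Gamma_2=N$ and $\sigma([d])<0$. Hence $\sigma(\{j,k\})=2-|\Gamma_j\cap\Gamma_k|$ is positive, so two hyperedges share at most one point. We will also use the identity
\begin{equation}\label{eq:epssigma}
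\varepsilon_J(B)+\varepsilon_{N\setminus J}(B)=-\sigma(B).
\end{equation}

\subsection*{The Hypertree Polynomial}

Let $K\supseteq\C$ be a field and $z\in K^N$. By a \emph{line} we mean an affine function $\ell(s)=xs+y$ with $x,y\in K$. An \emph{arrangement over $z$} is a family of lines $\ell_j(s)=x_js+y_j$, for $j\in[d]$, such that for each $i$ the value $\ell_j(z_i)$ is the same for all $j\in\Sigma_i$. It is \emph{trivial} if all its lines are equal. Arrangements modulo trivial ones form the kernel of
\begin{equation}\label{eq:Phi}
\Phi_z:\bigl(K^d/K\one\bigr)^2\longrightarrow\bigoplus_{i\in N}K^{\Sigma_i}/K\one,
\qquad
(x,y)\longmapsto\bigl((z_ix+y)|_{\Sigma_i}\bigr)_{i\in N}.
\end{equation}
Both sides have dimension $2d-2$.

\begin{definition}
The \emph{hypertree polynomial} is $F_\Gamma(z)=\det\Phi_z$, computed in bases defined over $\C$. It is defined up to a nonzero constant and is homogeneous of degree $d-1$.
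\end{definition}

Determinantal equations for $D_\Gamma$ were first given in \cite[Section 8]{CT}. We also need homogeneous coordinates $\lambda_i\in\C^2$, with brackets $\langle ab\rangle=\det(\lambda_a,\lambda_b)$. An \emph{invariant of degree $k$} is a form of degree $k$ in the brackets that is homogeneous in each $\lambda_i$. Replace $z_ix+y$ in \eqref{eq:Phi} by $\lambda_{i1}x+\lambda_{i2}y$. The determinant then has degree $v_i-1$ in $\lambda_i$. It is $\SL_2$-invariant, because $\SL_2$ acts on the source with determinant one. By the first fundamental theorem of invariant theory, $F_\Gamma$ is therefore an invariant of degree $d-1$.

Arrangements over $z$ are the sections of the line bundle that \cite{CT} attaches to $z$ on the hypertree curve of $\Gamma$. Thus the points of $M_{0,n}$ that carry a nontrivial arrangement form the Brill--Noether locus denoted there by $G^2$. We use the following result.

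\begin{theorem}[{\cite[Theorem 1.5, Sections 2 and 6]{CT}}]\label{thm:CT}
The locus $D_\Gamma$ is a nonempty irreducible divisor, and $D_\Gamma\cap M_{0,n}=G^2=\{F_\Gamma=0\}\cap M_{0,n}$ as sets.
\end{theorem}

\subsection*{Diagonals and the Kapranov Model}

For a nonempty $J\subseteq N$, let $\Delta_J$ be the diagonal on which the points $z_i$ with $i\in J$ are equal. We use this notation both in $\C^N$ and in $(\PP^1)^N$. On $\Delta_{\Gamma_j}$ there is a nontrivial arrangement: take $\ell_j(s)=s-z_i$ for $i\in\Gamma_j$, and let all other lines be zero. Hence
\begin{equation}\label{eq:vanish}
F_\Gamma|_{\Delta_{\Gamma_j}}=0\qquad\text{for all }j\in[d].
\end{equation}

Placing the last marked point at infinity identifies $M_{0,n+1}$ with an open subset of $\PP(\C^N/\C\one)$. By Kapranov's construction \cite{Kap}, $\oM_{0,n+1}$ is the iterated blow-up of this projective space along the $\Delta_J$ with $3\leq|J|\leq n-1$, in order of increasing dimension. The class $H$ is the pullback of a hyperplane, and $E_J$ is the exceptional divisor over $\Delta_J$.

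\section{Line Arrangements and the Divisor Class}\label{sec:class}

In this section we prove Theorem \ref{thm:class}. Every chain defines lattices in the source and target of $\Phi_z$, and these bound the multiplicity of $F_\Gamma$ from below. We show that a suitable family of lines produces a chain for which the bound is attained.

\subsection{Lattices Attached to a Family of Lines}

Fix a nonempty $J\subseteq N$, and let $K=\C(z_i\mid i\in N)$. Let $\nu$ be the valuation on $K$ that sends a polynomial to its lowest total degree in the variables $z_i$ with $i\in J$. Let $\cO$ be its valuation ring, and put $e_i=\nu(z_i)\in\{0,1\}$. The derivation $\partial_i=z_i\,\partial/\partial z_i$ rescales monomials, so
\begin{equation}\label{eq:derivation}
\nu(\partial_ig)\geq\nu(g)\qquad\text{for all }g\in K.
\end{equation}
Since $F_\Gamma$ is translation invariant, $\nu(F_\Gamma)$ is its multiplicity along $\Delta_J$.

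\begin{definition}
A \emph{weighting} of a finite set $C$ is a pair $(\alpha_0,\alpha_1)$ of symmetric integer-valued functions on pairs of distinct elements of $C$, with $\alpha_0\leq\alpha_1\leq\alpha_0+1$. For $S\subseteq C$ and $e\in\{0,1\}$, define the $\cO$-module
\[
\Lambda_e(S)=\{u\in K^S\mid \nu(u_j-u_k)\geq\alpha_e(j,k)\text{ for all distinct }j,k\in S\}.
\]
\end{definition}

Let $S_i\subseteq C$, for $i\in N$, be subsets, possibly empty. The inequalities between $\alpha_0$ and $\alpha_1$ show that $(\xi,\eta)\mapsto((z_i\xi+\eta)|_{S_i})_i$ defines a map
\begin{equation}\label{eq:lattice}
\Lambda_0(C)/K\one\ \oplus\ \Lambda_1(C)/K\one\longrightarrow\bigoplus_{i\in N}\Lambda_{e_i}(S_i)/K\one .
\end{equation}
A family of distinct lines $\ell_j(s)=x_js+y_j$, indexed by $C$, has the weighting
\begin{equation}\label{eq:weighting}
\alpha_e(j,k)=\min\{\nu(x_j-x_k)+e,\ \nu(y_j-y_k)\}.
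\end{equation}

The next lemma is the main step. After tensoring with $K$, it is an independence statement of the kind known from the work of Lov\'asz \cite{Lov} and Whiteley \cite{Whi}. We need it over $\cO$.

\begin{lemma}\label{lem:surjective}
Let $\ell_j$, for $j\in C$, be distinct lines over $K$. Suppose that for each $i\in N$ the value $\ell_j(z_i)$ is the same for all $j\in S_i$. Then the map \eqref{eq:lattice} for the weighting \eqref{eq:weighting} is surjective.
\end{lemma}

\begin{proof}
We use induction on $|C|$, the case $|C|=1$ being trivial. Subtracting one line from all the others does not change the weighting. Multiplying all lines by a scalar multiplies all the modules by that scalar. So we may assume that one line is zero and that the numbers $\mu_e=\min\alpha_e$ satisfy $\mu_0=0$. Then $\mu_1\in\{0,1\}$.

\smallskip
\emph{Step 1: a multiplier.}
If $\mu_1=0$, then some $y_j$ is a unit, and we put $\phi=y$. If $\mu_1=1$, then no $y_j$ is a unit, so some $x_j$ is, and we put $\phi=x$. In both cases $\phi\in\cO^C$, the reduction of $\phi$ to the residue field is not constant, and
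\begin{equation}\label{eq:multiplier}
\nu(\phi_j-\phi_k)\geq\alpha_e(j,k)-\mu_e\qquad\text{for }e=0,1.
\end{equation}
Let $\Lambda_e^b(S)$ consist of the $u\in\Lambda_e(S)$ with $\nu(u_j)\geq\mu_e$ for all $j$. Then $\Lambda_e(S)=\Lambda_e^b(S)+K\one$. By \eqref{eq:multiplier} and the identity
\[
\phi_ju_j-\phi_ku_k=\phi_j(u_j-u_k)+(\phi_j-\phi_k)u_k,
\]
the module $\Lambda_e^b(S)$ is stable under coordinatewise multiplication by $\phi$.

Put $L=\bigoplus_i\Lambda^b_{e_i}(S_i)$. For $u\in K^C$, let $[u]_i$ be the vector with $u|_{S_i}$ in the summand $i$ and zero elsewhere. Let $I\subseteq L$ be the submodule generated by
\begin{enumerate}
\item[(a)] the vectors $\sum_i[z_i\xi+\eta]_i$ with $\xi\in\Lambda_0^b(C)$ and $\eta\in\Lambda_1^b(C)$;
\item[(b)] the vectors $[c\one]_i$ with $i\in N$, $c\in K$ and $\nu(c)\geq\mu_{e_i}$.
\end{enumerate}
It suffices to show that $I=L$.

\smallskip
\emph{Step 2: $I$ is stable under $\phi$.}
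Multiplication by $\phi$ preserves the set of generators (a), so we need to treat (b). For each $h$ with $S_h\neq\emptyset$, let $w_h$ be the common value of $z_hx_j+y_j$ for $j\in S_h$. We have $x\in\Lambda_0^b(C)$, $y\in\Lambda_1^b(C)$ and $\nu(w_h)\geq\mu_{e_h}$. By \eqref{eq:derivation}, the same holds for $\partial_ix$, $\partial_iy$ and $\partial_iw_h$. Differentiating the definition of $w_h$ gives
\[
\sum_h[z_h\,\partial_ix+\partial_iy]_h=\sum_h[(\partial_iw_h)\one]_h-[z_ix]_i .
\]
Hence $[z_ix]_i\in I$, and therefore also $[y]_i=[w_i\one]_i-[z_ix]_i\in I$. If $\mu_1=0$, then $\phi=y$ and $\mu_{e_i}=0$. If $\mu_1=1$, then $\phi=x$ and $\mu_{e_i}=\nu(z_i)$. In both cases $[c\phi]_i\in I$ whenever $\nu(c)\geq\mu_{e_i}$, as required.

\smallskip
\emph{Step 3: splitting into blocks.}
Partition $C$ according to the residue of $\phi$. There are at least two blocks. The polynomials $\prod_{j\in B}(T-\phi_j)$, one for each block $B$, are pairwise comaximal in $\cO[T]$. By the Chinese remainder theorem, the indicator vector $\one_B$ is a polynomial in $\phi$ with coefficients in $\cO$. Step 2 therefore gives
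\begin{equation}\label{eq:indicator}
[c\one_B]_i\in I\qquad\text{whenever }\nu(c)\geq\mu_{e_i}.
\end{equation}

Now let $u=(u^{(i)})_i\in L$, and fix a block $B$. Apply the induction hypothesis to $B$ and the sets $S_i\cap B$. It gives $\xi\in\Lambda_0(B)$ and $\eta\in\Lambda_1(B)$ such that $u^{(i)}-z_i\xi-\eta$ is a constant $c_i$ on $S_i\cap B$. After subtracting constants from $\xi$ and $\eta$, we may assume that $\xi\in\Lambda^b_0(B)$ and $\eta\in\Lambda^b_1(B)$. Then $\nu(c_i)\geq\mu_{e_i}$.

By \eqref{eq:multiplier}, we have $\alpha_e(j,k)=\mu_e$ when $j$ and $k$ lie in different blocks. So the extensions of $\xi$ and $\eta$ by zero lie in $\Lambda_0^b(C)$ and $\Lambda_1^b(C)$. It follows from \eqref{eq:indicator} that
\[
\one_B\,u=\sum_i[z_i\xi+\eta]_i+\sum_i[c_i\one_B]_i\in I.
\]
Summing over the blocks gives $u\in I$.
\end{proof}

\subsection{The Multiplicity Formula}

We obtain lines to which the lemma applies by dropping one incidence condition from the hypertree.

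\begin{lemma}\label{lem:distinct}
Let $a\in N$ have valence two. Let $\ell_1,\ldots,\ell_d$ be lines over $K$, not all equal, such that $\ell_j(z_i)$ is constant on $\Sigma_i$ for every $i\neq a$. Then the lines are pairwise distinct. Moreover, there is such a family with coefficients in $\C[z_i\mid i\neq a]$.
\end{lemma}

\begin{proof}
Modulo trivial solutions, the conditions are $2d-3$ linear equations in $2d-2$ unknowns, and they do not involve $z_a$. This gives the last claim.

Let $\cP$ be the partition of $[d]$ into classes of equal lines, so $|\cP|\geq2$. Apply Lemma \ref{lem:surjective} with $C=\cP$ and $S_a=\emptyset$, where for $i\neq a$ the set $S_i$ consists of the blocks that meet $\Sigma_i$. After tensoring with $K$, we obtain a surjective linear map with nonzero kernel from a space of dimension $2|\cP|-2$. By \eqref{eq:count} and $v_a(\cP)\leq2$,
\[
2|\cP|-3\ \geq\ \sum_{i\neq a}\bigl(v_i(\cP)-1\bigr)\ \geq\ 2|\cP|-3+\sum_{B\in\cP}\sigma(B).
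\]
Thus $\sigma(B)=0$ for all blocks. The blocks are proper subsets of $[d]$, so they are singletons by irreducibility.
\end{proof}

The lower bound in the next proof is of a standard type for valuations of determinants; see \cite{Mur,Hir}. Lemma \ref{lem:surjective} shows that it is sharp.

\begin{proposition}\label{prop:multiplicity}
The polynomial $F_\Gamma$ is nonzero. For every nonempty $J\subseteq N$, its multiplicity along $\Delta_J$ is the number $m_J$ in \eqref{eq:class}.
\end{proposition}

\begin{proof}
Given a chain, let $\alpha_e(j,k)$ be the number of indices $r\equiv e\pmod 2$ for which $j$ and $k$ lie in the same block of $\cP_r$. This is a weighting of $[d]$. Let $\Lambda$ and $\Lambda'$ be the source and target of \eqref{eq:lattice} for $S_i=\Sigma_i$. Then $\Phi_z(\Lambda)\subseteq\Lambda'$.

We first construct a chain for which equality holds. Choose $a$ with $\Sigma_a=\{p,q\}$, and take lines with coefficients in $\C[z_i\mid i\neq a]$ as in Lemma \ref{lem:distinct}. Their weighting \eqref{eq:weighting} is nonnegative. For $h\geq1$, the conditions $\alpha_1(j,k)\geq h$ and $\alpha_0(j,k)\geq h$ define equivalence relations on $[d]$. Call the resulting partitions $\cP_{2h-1}$ and $\cP_{2h}$. Since $\alpha_0\leq\alpha_1\leq\alpha_0+1$, they form a chain, and the weighting of this chain is $(\alpha_0,\alpha_1)$.

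By Lemma \ref{lem:surjective}, $\Phi_z(\Lambda)$ projects onto the sum of the summands of $\Lambda'$ with $i\neq a$. The vector $(x,y)\in\Lambda$ maps to zero in these summands. In the summand $a$ it maps to $z_a(x_p-x_q)+(y_p-y_q)$. As $x$ and $y$ do not involve $z_a$, this element has valuation exactly $\alpha_{e_a}(p,q)$, so it generates that summand. Hence $\Phi_z(\Lambda)=\Lambda'$ for this chain. In particular, $F_\Gamma\neq0$.

Now take an arbitrary chain. We measure colengths with respect to the standard lattices $\cO^S/\cO\one$. Write $K=\kappa(t)$, where $t$ is one of the $z_i$ with $i\in J$, and $\kappa$ is generated over $\C$ by the ratios $z_i/t^{e_i}$. Then $\nu$ is the order in $t$. A vector of $\cO^S$ lies in $\Lambda_e(S)$ exactly when, for each $h\geq1$, its coefficient of $t^{h-1}$ is constant on the blocks of $\cP_{2h-e}$. So $\Lambda_e(S)/K\one$ has colength
\[
\sum_{r\equiv e\ (\mathrm{mod}\ 2)}\bigl(|S|-\#\{\text{blocks of $\cP_r$ that meet $S$}\}\bigr).
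\]
For any partition $\cP$, the definition of $\varepsilon_J$ can be rewritten as
\[
\varepsilon_J(\cP)=\sum_{i\in J}\bigl(v_i-v_i(\cP)\bigr)-\bigl(d-|\cP|\bigr),
\]
and likewise for $N\setminus J$. Hence the colength of $\Lambda'$ minus that of $\Lambda$ is the sum in \eqref{eq:class}. On the other hand, the colength of $\Phi_z(\Lambda)$ is $\nu(F_\Gamma)$ plus that of $\Lambda$. Therefore
\[
\nu(F_\Gamma)=\sum_{r\text{ odd}}\varepsilon_J(\cP_r)+\sum_{r\text{ even}}\varepsilon_{N\setminus J}(\cP_r)+\operatorname{length}\bigl(\Lambda'/\Phi_z(\Lambda)\bigr).
\]
The last term is nonnegative, and it is zero for the chain constructed above.
\end{proof}

\begin{remark}
By \eqref{eq:epssigma}, deleting two equal consecutive partitions from a chain does not decrease its value. So it suffices to take the maximum over the finitely many chains that refine strictly until they reach the partition into singletons.
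\end{remark}

\subsection{Degenerate Sets and the Class}

Two partitions are enough to decide whether a multiplicity is positive.

\begin{corollary}\label{cor:degenerate}
The polynomial $F_\Gamma$ vanishes on $\Delta_J$ if and only if $J$ is degenerate for $\Gamma$. Moreover, \eqref{eq:degenerate} forces $r\geq2$ and $|\Gamma_C\cap J|\geq3$.
\end{corollary}

\begin{proof}
Suppose that $C\subseteq[d]$ is the disjoint union of $B_1,\ldots,B_r$. By \eqref{eq:epssigma},
\begin{equation}\label{eq:twostep}
\varepsilon_J(C)+\sum_s\varepsilon_{N\setminus J}(B_s)
=\sum_s\bigl(|\Gamma_{B_s}\cap J|-1-\sigma(B_s)\bigr)-|\Gamma_C\cap J|+1.
\end{equation}
The value of a chain is a sum of such expressions, one for each $h$ and each block $C$ of $\cP_{2h-1}$, where the $B_s$ are the blocks of $\cP_{2h}$ inside $C$. If $m_J\geq1$, then one of these expressions is positive, which is \eqref{eq:degenerate}. Conversely, given \eqref{eq:degenerate}, complete $\{C\}$ and $\{B_1,\ldots,B_r\}$ by singletons to partitions $\cP_1$ and $\cP_2$. This gives a chain of positive value.

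For $r=1$, the inequality \eqref{eq:degenerate} is clearly false. So let $r\geq2$, and suppose that $|\Gamma_C\cap J|\leq2$. If this number is $0$ or $1$, then the left side of \eqref{eq:degenerate} is negative or at most zero, respectively. If it is $2$, then a positive term equals $1$ and comes from a single hyperedge through both points. There is at most one such hyperedge. In all three cases \eqref{eq:degenerate} fails.
\end{proof}

\begin{corollary}\label{cor:irreducible}
The invariant $F_\Gamma$ is irreducible.
\end{corollary}

\begin{proof}
The group $\SL_2\times(\C^\times)^N$ is connected, so the irreducible factors of $F_\Gamma$ are invariants. None of them is a bracket, since no pair is degenerate. By Theorem \ref{thm:CT}, $F_\Gamma$ is then a power of a single irreducible invariant. It has degree one in $\lambda_a$ for a point $a$ of valence two, so the exponent is one.
\end{proof}

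\begin{proof}[Proof of Theorem \ref{thm:class}]
Each boundary divisor of $\oM_{0,n+1}$ maps onto $\oM_{0,n}$ or onto a boundary divisor. So $\pi^*D_\Gamma$ has no boundary component. It is reduced, because $\pi$ is smooth over $M_{0,n}$. By Theorem \ref{thm:CT} and Corollary \ref{cor:irreducible}, it is the strict transform of the reduced hypersurface $\{F_\Gamma=0\}\subset\PP(\C^N/\C\one)$. This hypersurface has degree $d-1$, and it has multiplicity $m_J$ along $\Delta_J$ by Proposition \ref{prop:multiplicity}.
\end{proof}

\section{Coincidences of Hypertree Divisors}\label{sec:coincide}

We now prove Theorem \ref{thm:coincide}, give two families of coincidences, and treat the nodal case.

\subsection{A Characterization by Vanishing}

The conditions \eqref{eq:vanish} determine the hypertree polynomial. To see this we move the center of projection, which traces out the surfaces in $D_\Gamma$ that are contracted in \cite{CT}.

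\begin{proposition}\label{prop:unique}
Let $f$ be an invariant of degree $k\leq d-1$ that vanishes on $\Delta_{\Gamma_j}$ for every $j\in[d]$. Then $f$ is a scalar multiple of $F_\Gamma$.
\end{proposition}

\begin{proof}
Take a planar realization of $\Gamma$, and lift its points to vectors $p_i\in\C^3$. The hyperedges span $d$ distinct lines in $\PP^2$. The projection from a nonzero $c\in\C^3$ has brackets $\langle ab\rangle=\det(p_a,p_b,c)$, which are linear in $c$. Substituting them into $f$ gives a form of degree $k$ in $c$.

If $c$ is a general point of the line spanned by $\Gamma_j$, then the projection lies in $\Delta_{\Gamma_j}$. So this form vanishes on $d>k$ lines, and hence it is zero. The realization was arbitrary, so $f$ vanishes on $D_\Gamma\cap M_{0,n}$. By Theorem \ref{thm:CT} and Corollary \ref{cor:irreducible}, $F_\Gamma$ divides $f$. Comparing degrees finishes the proof.
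\end{proof}

For the algorithmic claim we use a theorem of Raz and Wigderson \cite{RW}, which builds on \cite{Lov}. Given subspaces $V_1,\ldots,V_k$ defined over $\mathbb Q$, one can compute in deterministic polynomial time the dimension of $\sum_s(V_s\cap z^\perp)$ for a generic hyperplane $z^\perp$.

\begin{proof}[Proof of Theorem \ref{thm:coincide}]
Clearly (i) implies (ii). Assume (ii). By Theorem \ref{thm:class}, the two hypertrees have the same number of hyperedges, and $F_\Gamma$ and $F_{\Gamma'}$ have the same multiplicity along $\Delta_J$ for $3\leq|J|\leq n-1$. Now \eqref{eq:vanish} for $\Gamma'$ and Corollary \ref{cor:degenerate} for $\Gamma$ give (iii).

Assume (iii). By Corollary \ref{cor:degenerate}, $F_\Gamma$ vanishes on the diagonal of every hyperedge of $\Gamma'$. Proposition \ref{prop:unique}, applied to $\Gamma'$, shows that $F_\Gamma$ and $F_{\Gamma'}$ are proportional. This gives (i).

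It remains to test efficiently whether $F_\Gamma$ vanishes on a given $\Delta_J$. By invariance we may put the points of $J$ at infinity and take the other $z_i$ generic. The condition at $i\in J$ then says that the slopes $x_j$ agree on $\Sigma_i$. Partition $[d]$ into the classes $C$ of the equivalence relation generated by sharing a point of $J$. Let $V_C\subseteq\C^{N\setminus J}$ be spanned by the differences of standard basis vectors indexed by two points of $\Gamma_j\setminus J$, for $j\in C$.

Send an arrangement to its vector of values $w\in\C^{N\setminus J}$. A vector $w$ occurs exactly when its pairing with each $V_C$ is a multiple of that of $z$, that is, when $w$ is orthogonal to every $V_C\cap z^\perp$. The arrangements with $w=0$ have one free intercept for each $\Gamma_j\subseteq J$, and one free slope for each $C$ with $V_C=0$. So the space of arrangements has dimension
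\[
\#\{j\mid\Gamma_j\subseteq J\}+\#\{C\mid V_C=0\}+|N\setminus J|-\dim\sum_C(V_C\cap z^\perp).
\]
This number can be computed in polynomial time by \cite{RW}, and $J$ is degenerate exactly when it exceeds two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triples}]
Both hypertrees have $n-2$ hyperedges, and the triples of $\Gamma$ are degenerate for $\Gamma$ by \eqref{eq:vanish}. Let $J$ be any other triple. If \eqref{eq:degenerate} holds, then $r\geq2$ and the right side is $3$, by Corollary \ref{cor:degenerate}. Each $B_s$ is a proper subset of $[d]$, so its term is at most $1$, with equality exactly when $B_s$ is a bridge. Hence there are three disjoint bridges. Conversely, three disjoint bridges satisfy \eqref{eq:degenerate}. Now apply Theorem \ref{thm:coincide}.
\end{proof}

\subsection{Spheres and Euler Circuits}

The duality of \cite[Corollary 8.4]{CT} extends from triangles to faces of any size. It is a form of the classical Maxwell--Cremona reciprocity.

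\begin{corollary}\label{cor:sphere}
Let the faces of a $2$-connected graph on the sphere be colored black and white, with both colors at every edge. Suppose that the black faces and the white faces form irreducible hypertrees $\Gamma$ and $\Gamma'$ on the vertex set. Then $D_\Gamma=D_{\Gamma'}$.
\end{corollary}

\begin{proof}
If the graph has $m$ edges, then $m-2d=n-2=m-2d'$, so $d=d'$. Let $J$ be a white face, and let the $B_s$ be the singletons given by the black faces adjacent to it. A black face that shares $k$ edges with $J$ has $k<|J|$, so it contains at least $k+1$ points of $J$. Thus the left side of \eqref{eq:degenerate} is at least $|J|$, and Theorem \ref{thm:coincide} applies.
\end{proof}

\begin{example}\label{ex:euler}
Let $Q$ be a connected Eulerian directed multigraph without loops, with vertex set $V$ and arc set $A$, where $|V|\geq3$. Take an Euler circuit $a_1,\ldots,a_m$, and let $u_h$ be the head of $a_h$. On $N=V\sqcup A$, consider the hyperedges
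\[
V\qquad\text{and}\qquad\{a_h,u_h,a_{h+1}\}\quad(h\in\mathbb Z/m).
\]
They form an irreducible hypertree. Indeed, consider a nonempty proper set of the $m$ triples that forms $c$ runs along the circuit and covers $k$ vertices of $Q$. It has $\sigma=c+k-2$, which is positive if the set has at least two triples. Adding $V$ gives $\sigma=c$. All $m$ triples have $\sigma=|V|-2$, and adding $V$ gives $\sigma=0$.

The binomial
\begin{equation}\label{eq:binomial}
\prod_{a\in A}\langle a\ \mathrm{head}(a)\rangle-\prod_{a\in A}\langle a\ \mathrm{tail}(a)\rangle
\end{equation}
is a nonzero invariant of degree $m=d-1$, and it vanishes on the diagonal of every hyperedge. By Proposition \ref{prop:unique}, it is the hypertree polynomial. So all Euler circuits of $Q$ give the same divisor.

If $Q$ is a directed triangle with each arc repeated $k\geq2$ times, we get $k!^2(k-1)!$ hypertrees of triples. None of them is spherical. The only point that shares a hyperedge with each of $a_h$ and $a_{h+1}$ is $u_h$, so there is no possible white triangle on this pair.
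\end{example}

\begin{remark}
The multiplicity $m_J$ can exceed the corank of $\Phi_z$ on $\Delta_J$ by any amount. Let $Q$ be a long directed cycle, and choose $2k$ arcs without common endpoints, listed in cyclic order. Let $J$ consist of these arcs, the tails of the first $k$, and the heads of the last $k$. Then \eqref{eq:binomial} gives $m_J=k$.

Normalize the line of $V$ to be zero, so that the triple through $u\in V$ has the line $c_u(s-z_u)$. An arc $a$ from $u$ to $u'$ imposes $c_u(z_a-z_u)=c_{u'}(z_a-z_{u'})$. The chosen arcs cut the cycle into $2k$ paths. At a general point of $\Delta_J$, the $c_u$ are forced to vanish on all paths but one, so the corank is one.
\end{remark}

\subsection{Nodal Hypertrees and Rigidity Circuits}

Graphs are considered up to isomorphisms that preserve the edge labels. Let $G_1$ and $G_2$ be graphs with exactly one common edge label $e$. A \emph{$2$-sum} along $e$ identifies the two copies of $e$, in either of the two ways, and then deletes $e$. A $2$-sum of rigidity circuits is a rigidity circuit \cite{BJ}.

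Let $\rho$ be the rank function of the cycle matroid of a connected graph $G$ with $d$ vertices and $n=2d-2$ edges. If $G$ is a rigidity circuit and $\emptyset\neq X\subsetneq N$, then
\begin{equation}\label{eq:sparse}
2\rho(X)-|X|\ \geq\ \#\{\text{components of the subgraph formed by }X\}.
\end{equation}
Conversely, $G$ is a rigidity circuit if the left side is positive for all such $X$. The dual rank function satisfies $2\rho^*(X)-|X|=2\rho(N\setminus X)-|N\setminus X|$. Hence the dual of a planar rigidity circuit is again a rigidity circuit.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}
\item[(i)] A planar rigidity circuit and its dual have the same divisor.
\item[(ii)] Let $G$ and $G'$ be $2$-sums along $e$ of rigidity circuits $G_1,G_2$ and $G_1',G_2'$, where $G_s$ and $G_s'$ have the same edge set. Then $D_G=D_{G'}$ if and only if $D_{G_1}=D_{G_1'}$ and $D_{G_2}=D_{G_2'}$.
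\end{enumerate}
\end{lemma}

\begin{proof}
(i) The stars of the dual graph are cycles of $G$. A cycle satisfies \eqref{eq:degenerate}, with the $B_s$ being its vertices. Both graphs have $d$ vertices, so Theorem \ref{thm:coincide} applies.

(ii) The polynomials $F_{G_1}$ and $F_{G_2}$ are linear in $\lambda_e$. Write them as $\det(\lambda_e,f)$ and $\det(\lambda_e,g)$. Here $f$ and $g$ are nonzero $\SL_2$-equivariant polynomial maps to $\C^2$, in disjoint sets of variables. The two components of $f$ span a copy of the standard representation, so they are linearly independent. The same holds for $g$. Thus $\det(f,g)$ is a nonzero invariant. If $G_s$ has $d_s$ vertices, its degree is $d_1+d_2-3=d-1$.

Consider the diagonal of the star of a vertex of $G$. If the vertex is not an end of $e$, then $f$ or $g$ vanishes there by \eqref{eq:vanish}. If it is an end of $e$, let $\lambda$ be the common point of the star. Then $\det(\lambda,f)=\det(\lambda,g)=0$, again by \eqref{eq:vanish}. In both cases $\det(f,g)=0$. By Proposition \ref{prop:unique}, $F_G$ is proportional to $\det(f,g)$.

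So $F_{G_1}$ and $F_{G_2}$ determine $F_G$ up to a scalar. Conversely, expanding $\det(f,g)$ in the variables of $g$ recovers the span of the components of $f$. By Schur's lemma, this span determines $f$ up to a scalar. The same argument applies to $g$.
\end{proof}

For the converse in Theorem \ref{thm:nodal} we use two results on principal minors. A \emph{cut} of an $n\times n$ matrix $R$ is a set $X\subset N$ with $2\leq|X|\leq n-2$ such that the submatrices $R[X,N\setminus X]$ and $R[N\setminus X,X]$ have rank at most one.

\begin{theorem}\label{thm:minors}
Let $R$ and $R'$ be $n\times n$ matrices, $n\geq4$, whose off-diagonal entries are nonzero and whose corresponding principal minors are equal.
\begin{enumerate}
\item[(i)] \textup{(Loewy \cite{Loe})} If $R$ has no cut, then $R'$ is conjugate to $R$ or to $R^T$ by a diagonal matrix.
\item[(ii)] \textup{(Chatterjee, Ghosh, Gurjar and Raj \cite[Section 3]{CGGR})} An inclusion-minimal cut of $R$ with more than two elements is also a cut of $R'$.
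\end{enumerate}
\end{theorem}

Orient a rigidity circuit $G$, and let $U\subset\C^N$ be its cut space. Then $\Phi_z$ is the map $U\oplus U\to\C^N$ given by $(x,y)\mapsto zx+y$, with the coordinatewise product. For general $z$ we have $\C^N=zU\oplus U$. Let $R_G$ be the matrix of the projection onto $zU$ along $U$.

\begin{lemma}\label{lem:cuts}
For general $z$, the off-diagonal entries of $R_G$ are nonzero. If $X$ is a cut of $R_G$, then $|X|\geq3$, and $G$ is a $2$-sum of rigidity circuits with edge sets $X\cup\{e\}$ and $(N\setminus X)\cup\{e\}$. If $R_G$ has no cut, then $G$ is $3$-connected.
\end{lemma}

\begin{proof}
The column of $R_G$ indexed by $a$ is $zx$, where $zx+y$ is the $a$-th unit vector. By Lemma \ref{lem:distinct}, the corresponding lines are distinct. For $b\neq a$, the two lines indexed by the ends of $b$ agree at $z_b$, so their slopes differ. Thus $x_b\neq0$.

Let $\emptyset\neq X\subsetneq N$, and let $U_X$ be the projection of $U$ to $\C^X$. It has dimension $\rho(X)$. The column space of $R_G[X,N\setminus X]$ consists of the vectors $(zx)|_X$ with $(zx+y)|_X=0$, so it equals $zU_X\cap U_X$. Since $zU_X+U_X=\C^X$, we get
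\[
\operatorname{rank}R_G[X,N\setminus X]=2\rho(X)-|X|.
\]
This number is positive, so $\rho(X)+\rho(N\setminus X)\geq d$. When $2\leq|X|\leq n-2$, equality holds exactly if $X$ is a cut. If there is no cut, then the cycle matroid is $3$-connected, and so is $G$.

Let $X$ be a cut. Then $|X|=2\rho(X)-1$ is odd, so $|X|\geq3$. By \eqref{eq:sparse}, the sets $X$ and $N\setminus X$ form connected subgraphs. Call their vertex sets $V_1$ and $V_2$. The subgraphs have $2|V_s|-3$ edges, and $|V_1|+|V_2|=d+2$, so $V_1\cap V_2=\{p,q\}$.

Suppose that a set $S$ with $\{p,q\}\subseteq S\subsetneq V_1$ spans $2|S|-3$ edges of $X$. Then the proper subset $S\cup V_2$ of $[d]$ spans at least $2|S\cup V_2|-2$ edges, which is impossible. Hence adding an edge $e=pq$ to $X$ gives a rigidity circuit. The same holds for $N\setminus X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
The operations in the statement preserve the divisor by Lemma \ref{lem:moves}. Conversely, suppose that $D_G=D_{G'}$, so that $F_G$ and $F_{G'}$ are proportional. We use induction on $n$. For general $z$ and any $s\in\C^N$, we have $\Phi_{z+sz}=(\mathrm{Id}+\operatorname{diag}(s)R_G)\,\Phi_z$. Therefore
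\[
\det\bigl(\mathrm{Id}+\operatorname{diag}(s)R_G\bigr)=\frac{F_G(z+sz)}{F_G(z)}=\det\bigl(\mathrm{Id}+\operatorname{diag}(s)R_{G'}\bigr).
\]
So $R_G$ and $R_{G'}$ have the same principal minors.

If $R_G$ has a cut, take a minimal one. By Lemma \ref{lem:cuts} and Theorem \ref{thm:minors}(ii), it is also a cut of $R_{G'}$. Thus $G$ and $G'$ are $2$-sums of smaller rigidity circuits with matching edge sets. Corresponding summands have the same divisor by Lemma \ref{lem:moves}(ii), and the induction hypothesis applies.

If $R_G$ has no cut, then $G$ is $3$-connected. The kernels of $R_G$ and $R_G^T$ are $U$ and $z^{-1}U^\perp$. By Theorem \ref{thm:minors}(i), the cut space of $G'$ is obtained from $U$ or from $U^\perp$ by rescaling coordinates. So the cycle matroid of $G'$ is that of $G$ or its dual. By Whitney's theorems \cite[Chapter 5]{Oxl}, a $3$-connected graph is determined by its cycle matroid, and a graph whose dual matroid is graphic is planar. Hence $G'=G$, or $G$ is planar and $G'$ is its dual.
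\end{proof}

\end{document}
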